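# Isospectral δ and δ′ Laplacians on metric graphs: a complete classification, and rigidity from few eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list all isospectral pairs of Laplacians with δ and δ′ couplings on compact metric graphs with rationally independent edge lengths. The two graphs and their vertex types are not assumed equal. On a fixed graph, finitely many linear inequations on the lengths suffice. For loop-free graphs with at least three vertices, two operators outside explicit families share only $O((\log n)^\kappa)$ of their first $n$ eigenvalues. Finally, for generic δ couplings we prove uniqueness with no hypothesis on the lengths.

## 1. Introduction

Let $\Gamma$ be a connected compact metric graph with $N$ vertices and $E\ge1$ edges, of lengths $\ell_e$ and total length $L$. Loops and parallel edges are allowed. Write $d_v$ for the degree of $v$, and call $v$ a *leaf* if $d_v=1$. Let $\partial f$ be the derivative at an edge end, directed into the edge.

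A *Laplacian* is the operator $-d^2/dx^2$ with one of the following conditions at each vertex, where $\alpha_v\in\mathbb R$.

* **Type δ:** $f$ is continuous at $v$, and $\sum\partial f=\alpha_vf(v)$.
* **Type δ′:** $\partial f$ takes the same value on all edge ends at $v$, and $\sum f=-\alpha_v\partial f(v)$.

Spectra are counted with multiplicity. We compare two Laplacians $A$ and $\tilde A$, and mark the data of the second with a tilde.

### Previous results

The strongest results I know on recovering the couplings are due to Ershova, Karpenko and Kiselev. In [1] they fix the metric graph and the vertex types, and assume rationally independent lengths. They reduce isospectrality to polynomial equations indexed by classes of subgraphs, and give a procedure for trimming the graph. They obtain explicit answers for two classes of graphs.

* On trees whose vertices all have one type, the couplings are unique.
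* If every non-loop edge joins vertices of different types, and no vertex of degree two has $\alpha_v=\tilde\alpha_v=0$, uniqueness fails only for the paths with two and three vertices.

They do not list the exceptions for general graphs. In [2] they prove a necessary condition valid for all lengths, and find isospectral couplings on the 4-cycle and on an equilateral graph. Robin conditions on equilateral graphs are also studied in [3].

For standard conditions (type δ, $\alpha=0$), the spectrum determines a graph with rationally independent lengths [4, 5]. See [6] for other scale-invariant conditions. Kurasov and Sarnak proved that the standard secular polynomial is irreducible, with explicit exceptions (see [7]). Alon [8] deduced that, again with exceptions, two different standard graphs with the same rationally independent lengths have a common spectrum of density zero. For generic lengths they share no nonzero eigenvalue.

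### Definitions

Put
$$\varepsilon_v=1,\quad h_v=\alpha_v/d_v\quad(\text{type }\delta),\qquad \varepsilon_v=-1,\quad h_v=-d_v/\alpha_v\quad(\text{type }\delta'),$$
with $h_v=\infty$ for type δ′ and $\alpha_v=0$. At a leaf of either type the condition is $\partial f=h_vf$, where $h_v=\infty$ means $f=0$.

A vertex is *transparent* if $d_v=2$ and $\alpha_v=0$. Functions continue smoothly through it, with a change of sign for type δ′. Delete the transparent vertices and merge their edges. Give each resulting edge the sign $s_e=(-1)^j$, where $j$ is the number of δ′ vertices deleted from it. If no vertex remains, insert one δ vertex with $\alpha=0$. The result is the *reduced graph*. Reduction preserves rational independence of the lengths.

Two Laplacians are *isomorphic* if some length-preserving isomorphism of their reduced graphs preserves $h_v$ at leaves, the type and $\alpha_v$ at other vertices, and the product of the signs along every cycle. Signings with the same cycle products differ by switching at vertices, so isomorphic Laplacians are unitarily equivalent.

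The following pairs are defined on a common reduced metric graph, and are understood up to isomorphism.

* **Dual pair.** All couplings vanish, $\tilde\varepsilon_v=-\varepsilon_v$ for all $v$, and $\tilde s_e=-s_e$ for all $e$.
* **Darboux pair.** The graph is an even cycle or a path with at least three vertices, and $\tilde s=s$. All vertices of degree two have one and the same type in both operators. Along them $h_v$ alternates between $a$ and $-a$, where $a\in\mathbb R\setminus\{0\}$, and $\tilde h_v=-h_v$. Put $*=\infty$ if their type is δ, and $*=0$ if it is δ′. Each leaf $u$, with neighbour $v$, is of one of two kinds:
$$(h_u,\tilde h_u)=(-h_v,*)\qquad\text{or}\qquad(h_u,\tilde h_u)=(*,h_v).$$

Duality is known [9, 10]. The second family is named after the classical Darboux transformation, and contains the 3-vertex path of [1] and the 4-cycle of [2].

### New results

**Theorem A.** *Let $A,\tilde A$ be Laplacians on graphs $\Gamma,\tilde\Gamma$. Suppose each reduced graph has rationally independent edge lengths. Then $A$ and $\tilde A$ are isospectral if and only if one of the following holds.*

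*(a) They are isomorphic.*

*(b) They are a dual pair with $\sum_v\varepsilon_v(d_v-2)=0$.*

*(c) They are a Darboux pair on a cycle.*

*(d) They are a Darboux pair on a path with leaves of different kinds. That is, along the path,*
$$h=(a,-a,\dots,\pm a,\,*),\qquad \tilde h=(*,\,a,-a,\dots,\pm a).$$

Within this class, the spectrum therefore always determines the reduced metric graph. It determines the whole operator as soon as some degree is at least three and some coupling is nonzero.

The next statement solves the problem of [1] explicitly, under a weaker hypothesis.

**Corollary B.** *If $\tilde\Gamma=\Gamma$, the independence hypothesis of Theorem A can be replaced by*
$$\textstyle\sum_e n_e\ell_e\neq0\quad\text{for all nonzero }n\in\{0,\pm1,\pm2\}^E.\tag{1}$$
*Suppose also that $N\ge3$, that the vertex types agree, and that no vertex is transparent for both operators. Then couplings $\alpha\ne\tilde\alpha$ are isospectral exactly in two cases:*

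* *$\Gamma$ is an even cycle of a single type, and $\alpha=(c,-c,\dots,c,-c)=-\tilde\alpha$;*
* *$\Gamma$ is a path with types $\delta'\delta\cdots\delta\delta'$ or $\delta\delta'\cdots\delta'\delta$, and the couplings are as in (d).*

**Theorem C.** *Suppose each reduced graph has rationally independent lengths, no loops, and at least three vertices.*

1. *Unless $A,\tilde A$ are isomorphic, dual or a Darboux pair, there are $C,\kappa$ such that, for all $n\ge2$, at most $C(\log n)^\kappa$ of the first $n$ eigenvalues of $A$ are eigenvalues of $\tilde A$.*
2. *If moreover $\Gamma$ and $\tilde\Gamma$ have the same $E$ rationally independent edge lengths, then $C$ and $\kappa$ depend only on $E$. In this setting there is a number $n_0(E)$ such that equality of the first $n_0(E)$ eigenvalues implies isospectrality.*

For these graphs, Theorem C replaces the density-zero conclusion of [8] by a polylogarithmic bound, and allows arbitrary couplings and different lengths.

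Its hypotheses cannot simply be dropped. A loop of length $\ell$ at a δ vertex carries the eigenvalues $(2\pi j/\ell)^2$, $j\ge1$, whatever the couplings. By reflection symmetry, a loop-free two-vertex graph with equal δ couplings contains the spectrum of a star.

**Theorem D.** *For all $N,E$ there is a nonzero polynomial $\Phi\in\mathbb Q[h_1,\dots,h_N]$ with the following property. Let $A$ be a Laplacian with only δ vertices on a graph with $N$ vertices, $E$ edges and arbitrary lengths, and let $\Phi(h)\ne0$. Then every isospectral Laplacian with only δ vertices on a graph with $N$ vertices is isomorphic to $A$.*

## 2. The secular function

We use the scattering formalism of Kottos and Smilansky [11]. This section applies to reduced and unreduced graphs. Write $\lambda=-\tau^2$ and $K=\mathbb C(\tau)$. Put $m_v=\alpha_v/\tau$ for type δ and $m_v=-\alpha_v\tau$ for type δ′. Define
$$D_v=d_v+m_v,\qquad p_v=\frac{2\varepsilon_v}{D_v},\qquad r_v=\frac{\varepsilon_v(2-D_v)}{D_v},\qquad b_h=\frac{\tau-h}{\tau+h},\quad b_\infty=-1.$$
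A nonzero $m_v$ determines both the type and $\alpha_v$. We have $r_v=0$ only at transparent vertices, and $r_v=b_{h_v}$ at leaves.

Near each edge end write a solution as $\xi e^{\tau x}+\zeta e^{-\tau x}$, where $x$ is the distance from that end. The vertex conditions become $\zeta=S\xi$. Here $S$ is block diagonal, and its block at $v$ has diagonal entries $r_v$ and off-diagonal entries $p_v$. This block acts as $b_{h_v}$ on constant vectors and as $-\varepsilon_v$ on their orthogonal complement.

Propagation along the edges gives $\xi=Z\zeta$, where $Z$ exchanges the two ends of $e$ and multiplies by $s_ez_e$, with $z_e=e^{-\tau\ell_e}$. Regarding the $z_e$ as variables, set
$$P(z)=\det(I-SZ)\in K[z],\qquad F(\tau)=P\big((e^{-\tau\ell_e})_e\big),$$
$$R(\tau)=\tau^{-E+\sum_{\varepsilon_v=-1}(d_v-1)}\prod_{h_v\ne\infty}(\tau+h_v).$$
The polynomial $P$ has constant term $1$, has degree at most two in each $z_e$, and is affine in each $b_{h_v}$. The expansion $F=\sum_xc_x(\tau)e^{-\tau x}$ with $c_x\in K$ is unique. We call the $x$ with $c_x\ne0$ the *exponents* of $F$. The smallest is $0$, and the largest is $2L$ because $\det S\ne0$.

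**Lemma 1.** *For $k>0$, the multiplicity of $k^2$ as an eigenvalue is the order of vanishing of $F$ at $-ik$. Two Laplacians are isospectral if and only if $F=\tilde F$ and $R=\tilde R$.*

*Proof.* Apply the vertex conditions to the basis $\cosh\tau x$, $\tau^{-1}\sinh\tau x$ on each edge. This gives an entire matrix function $T(\lambda)$, whose determinant $\Delta$ has order at most $1/2$. The kernel of $T(\lambda)$ corresponds to the eigenspace. The map $\ker T\to\operatorname{coker}T$ induced by $T'$ is injective, since a vector in its kernel would give a Jordan chain of a self-adjoint operator. Hence the zeros of $\Delta$ are the eigenvalues, with multiplicity.

Choose an orthonormal basis of $\mathbb C^{d_v}$ that starts with a constant vector. The condition at $v$ splits into scalar conditions $\partial f=hf$. The first has $h=h_v$. The others have $h=\infty$ for type δ and $h=0$ for type δ′. Each reads $(\tau+h)(\zeta-b_h\xi)=0$, with the first factor omitted if $h=\infty$. The change of basis to the coordinates $\zeta$ has determinant $\pm(2\tau)^Ee^{-\tau L}$. Therefore
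$$\Delta(-\tau^2)=c\,e^{\tau L}R(\tau)F(\tau),\qquad c\ne0.$$
The zeros and poles of $R$ are real, which gives the first claim. Since $F$ determines $L$, the "if" part follows too.

For isospectral operators, Hadamard's theorem makes $\Delta/\tilde\Delta$ constant. As $\tau\to+\infty$, both $F-1$ and $\tilde F-1$ decay exponentially. Since $R,\tilde R$ are quotients of monic polynomials, we get $L=\tilde L$, then $R=\tilde R$, then $F=\tilde F$. ∎

The formal series $-\log P=\sum_{j\ge1}\operatorname{tr}(SZ)^j/j$ is a sum over closed walks. A walk collects $s_ez_e$ whenever it traverses $e$. At a vertex $v$ it collects $r_v$ if it leaves through the edge end by which it arrived, and $p_v$ otherwise. This gives the following coefficients of $-\log P$, where $u,v,w$ are distinct vertices.

| | Configuration | Monomial | Coefficient |
|---|---|---|---|
| W1 | edge $e=uv$ | $z_e^2$ | $r_ur_v$ |
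| W2 | simple cycle $C$, possibly of one or two edges | $\prod_{e\in C}z_e$ | $2\prod_{e\in C}s_e\prod_{v\in C}p_v$ |
| W3 | edges $e=uv$, $f=vw$ | $z_e^2z_f^2$ | $r_up_v^2r_w$ |
| W4 | loop $e$ at $v$, edge $f=vw$ | $z_ez_f^2$ | $2s_ep_v^2r_w$ |
| W5 | two loops $e,f$ at $v$ | $z_ez_f$ | $4s_es_fp_v^2$ |

On a reduced graph all these coefficients are nonzero.

Let $P_e$ denote $P$ with all variables but $z_e$ set to zero. A $2\times2$ determinant gives
$$P_e=1-r_ur_vz_e^2\quad(e=uv),\qquad P_e=1-2s_ep_vz_e+(4/D_v-1)z_e^2\quad(e\text{ a loop at }v).\tag{2}$$

## 3. The classification

**Proposition 2.** *Let both graphs be reduced, each with rationally independent lengths. If $F=\tilde F$, then either both graphs are intervals of the same length, or the operators are isomorphic, dual or a Darboux pair. Conversely, $F=\tilde F$ for isomorphic, dual and Darboux pairs, whatever the lengths.*

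*Proof.* Assume $F=\tilde F$. Call a quantity *known* if it is the same for both operators.

**Step 1: the lengths.** By independence, distinct monomials of $P$ give distinct exponents. By (2), the exponents generate the rational cone $\bigoplus_e\mathbb Q_{\ge0}\ell_e$. Its extreme rays correspond to the edges, and the part of $F$ on the ray of $e$ is $P_e(e^{-\tau\ell_e})$. This gives a bijection between the edges of the two graphs.

These parts also show which edges are loops. For a non-loop, $P_e$ has two terms. For a loop it has three terms, unless $D_v=4$, in which case $E\ge2$ and $P_e=1\pm z_e$. At $\tau=i$ we have
$$|r_v|^2=\frac{(d_v-2)^2+|m_v|^2}{d_v^2+|m_v|^2},$$
which equals $1$ at leaves and is less than $1$ elsewhere. So $r_ur_v\neq\pm1$ for every non-loop when $E\ge2$, and loops cannot be confused with non-loops.

The least positive exponent on the ray is $\ell_e$ for a loop and $2\ell_e$ otherwise. Hence the bijection preserves lengths, and $P=\tilde P$.

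**Step 2: the graph.** By the walk expansion, two edges meet if and only if $-\log P$ contains a monomial in exactly their two variables. Two non-loops are parallel if and only if $z_ez_f$ occurs. Three non-loops form a triangle if and only if $z_ez_fz_g$ occurs.

We now argue as Whitney does for line graphs [12]. Replace each parallel class by one edge, and each loop by an edge to a new leaf. We obtain two connected simple graphs, with an edge bijection preserving adjacency and triangles. If they have a single edge, the original graphs are clearly isomorphic.

Otherwise, note that a set of at least two edges of a simple graph has a common vertex exactly when it is pairwise adjacent and contains no triangle. The maximal such sets are the stars of the non-leaf vertices. So the edge bijection induces an incidence-preserving bijection of these vertices. It extends uniquely to the leaves, and matches new leaves with new leaves.

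We may therefore identify the two metric graphs. Assume from now on that they are not a single interval.

**Step 3: the couplings up to sign.** We claim that the identification can be chosen so that
$$\tilde m_v=m_v\ \text{ if }d_v\ge3\text{ or }v\text{ carries a loop},\qquad \tilde m_v=\pm m_v\ \text{ if }d_v=2.\tag{3}$$

If $v$ carries a loop, W2 gives $\tilde D_v=\pm D_v$. Both have constant term $d_v>0$, so $\tilde m_v=m_v$.

For other vertices put $y_v=2r_v/p_v=2-d_v-m_v$. Comparing constant terms again, it suffices to show that $y_v^2$ is known. If $v$ has two distinct neighbours $u,w\ne v$, this follows from W1 and W3, since
$$y_v^2=4\,\frac{(r_ur_v)(r_vr_w)}{r_up_v^2r_w}.$$

It remains to treat a vertex $v$ all of whose $d\ge2$ edges go to one vertex $u\ne v$. By W1 and W2, $(y_uy_v)^2$ is known. If $u$ has a loop or a second neighbour, then $y_u^2\ne0$ is known, and so is $y_v^2$.

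Otherwise the graph consists of $d$ parallel edges. Put $\sigma=m_u+m_v$ and $\varpi=m_um_v$, which are respectively odd and even in $\tau$. Then
$$D_uD_v=d^2+\varpi+d\sigma,\qquad y_uy_v=(d-2)^2+\varpi+(d-2)\sigma.$$
By W2 and W1,
$$\tilde D_u\tilde D_v=\eta D_uD_v,\qquad \tilde y_u\tilde y_v=\eta'y_uy_v,\qquad \eta=\pm1,\quad\eta'=\eta\,\varepsilon_u\varepsilon_v\tilde\varepsilon_u\tilde\varepsilon_v.$$
Suppose $\eta=-1$. Comparing even parts gives $\varpi+\tilde\varpi=-2d^2$.

* If $\eta'=-1$, then also $\varpi+\tilde\varpi=-2(d-2)^2$. This is impossible for $d\ge2$.
* If $\eta'=1$, then $\varpi=\tilde\varpi=-d^2$. A nonzero constant product forces $u,v$ to have different types in each operator. Then $\eta'=\eta$, a contradiction.

So $\eta=1$, and $\sigma,\varpi$ are known. After exchanging $u$ and $v$ in one graph if necessary, (3) holds.

**Step 4: the three families.** If $N=1$, then $\tilde m=m$, and W2 gives $\tilde\varepsilon\tilde s_e=\varepsilon s_e$ for all $e$. If $\tilde\varepsilon=\varepsilon$, the operators are isomorphic. Otherwise $m=0$ and they are dual.

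Let $N\ge2$ and put $\rho_v=\tilde r_v/r_v$. By (3), each vertex falls under one of three cases.

* (i) $d_v\ge2$ and $\tilde m_v=m_v$. Then $\rho_v=\varepsilon_v\tilde\varepsilon_v$ and $\tilde p_v=\rho_vp_v$. The value $\rho_v=-1$ requires $m_v=0$.
* (ii) $d_v=2$ and $\tilde m_v=-m_v\ne0$. Then the types agree, $\tilde h_v=-h_v$, and
$$\rho_v=-\frac{2+m_v}{2-m_v}=-\varepsilon_vb_{-h_v},\qquad\tilde p_v=-\rho_vp_v.$$
In particular $\rho_v$ is nonconstant.
* (iii) $d_v=1$. Then $\rho_v=b_{\tilde h_v}b_{-h_v}$, with the convention $-\infty=\infty$. This is $1$ exactly when $\tilde h_v=h_v$, and $-1$ exactly when $\{h_v,\tilde h_v\}=\{0,\infty\}$.

By W1, $\rho_u\rho_v=1$ for all adjacent $u\ne v$. By connectedness, either all $\rho_v$ equal $1$, or all equal $-1$, or none equals $\pm1$.

If all equal $1$, the vertex conditions agree. By W2 the cycle signs agree, so the operators are isomorphic.

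If all equal $-1$, all couplings vanish and all types are exchanged. By W2, $\tilde s$ and $-s$ have the same cycle products, so the pair is dual.

In the last case every non-leaf falls under (ii), so the graph is a path or a cycle. For adjacent non-leaves, $\rho_u\rho_v=1$ is equivalent to $\varepsilon_u=\varepsilon_v$ and $h_u=-h_v$. Thus a cycle must be even. On it, the $\tilde p_v$ are a permutation of the $p_v$, so the cycle signs agree by W2.

For a leaf $u$ with neighbour $v$, the equation $\rho_u\rho_v=1$ reads
$$b_{\tilde h_u}b_{-h_u}=b_*\,b_{h_v}.$$
A product of two nonconstant functions $b_h$ is either $1$ or of degree two. Hence exactly one factor on the left is nonconstant. It must equal $b_{h_v}$, and the other factor must equal $b_*$. These are the two kinds of leaves in a Darboux pair.

**Step 5: the converse.** Isomorphic operators are covered by Lemma 1. For a dual pair, $\tilde S=-S$ and $\tilde Z=-Z$, so $\tilde P=P$.

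For a Darboux pair, (ii) and (iii) give $\rho_u\rho_v=1$ on every edge. Passing from $A$ to $\tilde A$ multiplies the weight of a closed walk by $\rho_v$ for each visit to $v$, and by $-1$ for each change of edge. The walk has even length, so the factors $\rho_v$ cancel in consecutive pairs. The edges can be coloured alternately with two colours, so the number of changes of edge is even. Thus $\tilde P=P$. ∎

**Proof of Theorem A.** Pass to the reduced graphs. By Lemma 1 and Proposition 2, it remains to decide when $R=\tilde R$.

On an interval, $R=\tau^{-1}\prod_{h_v\ne\infty}(\tau+h_v)$ determines the unordered pair of endpoint parameters. So isospectral operators are isomorphic.

For a dual pair, $R=\tau^{-\frac12\sum\varepsilon_v(d_v-2)}$ and $\tilde R=1/R$. This gives (b).

In cases (c) and (d), $\tilde h$ is a permutation of $h$ and the types of the non-leaves agree. So $R=\tilde R$.

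Finally, consider a Darboux path whose leaves are of the same kind. Each inner vertex contributes to $R/\tilde R$ a factor $(\tau+h_v)/(\tau-h_v)$, which is finite and nonzero at $0$ and $\infty$. Put $\chi=1$ if $*=\infty$, and $\chi=\tau$ if $*=0$. A leaf with neighbour $v$ contributes $(\tau-h_v)/\chi$ or $\chi/(\tau+h_v)$, according to its kind. Two leaves of the same kind therefore produce a zero or pole at $\infty$ or at $0$. Hence $R\ne\tilde R$. ∎

**Proof of Corollary B.** Apply Lemma 1 to the unreduced graph. Since $P$ has degree at most two in each variable, (1) makes isospectrality equivalent to $P=\tilde P$ and $R=\tilde R$. These identities do not involve the lengths.

Given an isospectral pair, we may thus replace the lengths by rationally independent ones and apply Theorem A. Each reduced edge is a set of original edges, and its length now determines that set. So the two reductions partition the edges in the same way, and the isomorphism of reduced graphs matches each class with itself. It therefore preserves the original lengths as well. The converse part of Theorem A holds for all lengths. This proves the first assertion.

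Now make the additional assumptions. Suppose $v$ is transparent for one operator only, say $A$. Its two edges lie in one class. For $\tilde A$ that class is then a loop at $v$, and it is all of $\Gamma$ because $d_v=2$. So $\Gamma$ is a cycle on which each operator has at most one non-transparent vertex. As $N\ge3$, some vertex is transparent for both, a contradiction.

Hence $\Gamma$ is already reduced for both operators, and the isomorphism fixes every edge. It also fixes every vertex, because for $N\ge3$ distinct vertices have distinct sets of incident edges. Case (a) would give $\alpha=\tilde\alpha$, and case (b) would change the type of a non-leaf. Cases (c) and (d) remain. In (d), the value $*$ occurs at both leaves and fixes their type. ∎

## 4. Common eigenvalues

The first lemma extends the loop-free case of the Kurasov–Sarnak theorem to all δ and δ′ couplings, and to powers of the variables.

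**Lemma 3.** *If the graph is reduced, loop-free and has $N\ge3$, then $P(z_1^j,\dots,z_E^j)$ is irreducible in $K[z]$ for every $j\ge1$.*

*Proof.* Suppose it equals $GH$. Its degree in $z_e$ is $2j$, and by (2) this degree is attained on the $z_e$-axis. So each factor has the same degree in $z_e$ as its restriction to that axis.

Let $e=uv$ and $f=vw$ share exactly one vertex. Setting the other variables to zero gives
$$(1-c_1z_e^{2j})(1-c_2z_f^{2j})-c_3z_e^{2j}z_f^{2j},$$
where $c_1=r_ur_v$, $c_2=r_vr_w$ and $c_3=r_up_v^2r_w$ are nonzero. As a polynomial in $z_f$ this has two nonzero coefficients. They are coprime, and the constant one, $1-c_1z_e^{2j}$, is nonconstant and squarefree. The polynomial is therefore irreducible by Eisenstein's criterion.

So one of $G,H$ is constant on this coordinate plane. By the first paragraph, that factor involves neither $z_e$ nor $z_f$, and the other factor involves both. In a connected loop-free graph with $N\ge3$, the relation of sharing exactly one vertex connects all edges. Hence one factor is constant. ∎

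We use two published theorems.

* **Ax** [13]. If analytic functions $y_1,\dots,y_j$ of one variable, $j\geq 1$, are $\mathbb Q$-linearly independent modulo constants, then
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_j,e^{y_1},\dots,e^{y_j})\ge j+1.$$
* **Binyamini–Novikov–Zak** [14, Theorem 2]. Let $X$ be definable in the restricted Pfaffian structure. Its rational points of height at most $T$, $T\ge2$, are covered by at most $C(\log T)^\kappa$ basic blocks contained in $X$. The constants depend only on the format and degree of $X$. A basic block is a connected regular definable set contained in a connected regular semialgebraic set of the same dimension.

The next lemma combines them in the manner of Pila and Zannier. The recent preprint [15] uses such tools to bound common zeros of exponential polynomials, and I claim no priority for that idea. I give a proof because uniform constants are needed.

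**Lemma 4.** *Let $W\subset\mathbb C\times(\mathbb C^*)^\nu$ be an algebraic set of dimension at most $\nu-1$, defined by polynomials of degree at most $B$. Let $\omega\in\mathbb R^\nu$ have rationally independent coordinates. Then for $T\ge2$,*
$$\#\{k\in\mathbb R:\ |k|\,|\omega|\le T,\ (k,e^{ik\omega})\in W\}\le C(\log T)^\kappa,$$
*where $C,\kappa$ depend only on $\nu$ and $B$.*

*Proof.* Here "bounded" means bounded in terms of $\nu$ and $B$. We may assume that the number of defining polynomials is bounded. We use induction on $\nu$. For $\nu=1$, $W$ is finite, and its size is bounded by Bézout's inequality. Let $\nu\ge2$.

*Points on cosets.* For primitive $a\in\mathbb Z^\nu$, let
$$W_a=\{(k,w):\ (k,w_1t^{a_1},\dots,w_\nu t^{a_\nu})\in W\text{ for all }t\in\mathbb C^*\}.$$
Split each defining polynomial $\sum_\mu c_\mu(k)w^\mu$ into subsums according to the value of $\mu\cdot a$. Then $W_a$ is the common zero set of these subsums. So $W_a$ depends only on the partition of $\{0,\dots,B\}^\nu$ induced by $a$. Consequently $W^{\rm sp}=\bigcup_aW_a$ is a union over a finite list of vectors $a$ that depends only on $\nu,B$.

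For each such $a$, a monomial change of coordinates in $GL_\nu(\mathbb Z)$ turns $W_a$ into $W'\times\mathbb C^*$. Here $\dim W'\le\nu-2$, and $W'$ has equations of bounded degree. The transformed vector $\omega$ still has independent coordinates, and its norm grows by a bounded factor. The induction hypothesis handles all points of $W^{\rm sp}$.

*The remaining points.* Let
$$X=\{x\in\mathbb R^\nu:\ \exists k\in\mathbb R,\ \exists\theta\in[0,2\pi]^\nu,\ \ k\omega=\theta+2\pi x,\ \ (k,e^{i\theta})\in W\setminus W^{\rm sp}\}.$$
Sine and cosine occur only on $[0,2\pi]$. So $X$ is definable in the restricted Pfaffian structure, with bounded format and degree.

We claim that every semialgebraic arc in $X$ is parallel to $\omega$. Otherwise there is an analytic semialgebraic arc $x(t)$ in $X$ whose velocity is nowhere a multiple of $\omega$. By definable choice and analytic cell decomposition in $\mathbb R_{\rm an}$, we can choose the corresponding $k(t),\theta(t)$ analytic on a subinterval. Put $w=e^{i\theta}$, and note that $\operatorname{trdeg}_{\mathbb C}\mathbb C(x)=1$.

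Choose $U\in GL_\nu(\mathbb Z)$ so that the first $j$ coordinates of $\hat\theta=U\theta$ are $\mathbb Q$-independent modulo constants and the others are constant. Put $\hat w=e^{i\hat\theta}$. If $j=0$, then $2\pi x'=k'\omega$, which is excluded. So $j\ge1$, and Ax's theorem gives
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(\theta,w)\ge j+1.\tag{4}$$

If $j=\nu$, we use that $\theta$ has coordinates in $\mathbb C(x,k)$. The left side of (4) is then at most $1+\dim W\le\nu$, a contradiction.

If $j<\nu$, then $q\cdot\theta$ is constant for some nonzero $q\in\mathbb Z^\nu$. Since $q\cdot\omega\ne0$, both $k$ and the coordinates of $\theta$ lie in $\mathbb C(x)$. By (4), $\hat w_1,\dots,\hat w_j$ are algebraically independent over $\mathbb C(x)$. The equations of $W$ therefore remain valid when these coordinates are replaced by free variables. Hence $(k(t),w(t))\in W^{\rm sp}$, again a contradiction. The claim follows.

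Nearby points of a basic block are joined by semialgebraic arcs inside it. So each basic block in $X$ lies on a line parallel to $\omega$. Such a line contains at most one integer point, because $\nu\ge2$ and $\omega$ has independent coordinates. Thus $X$ has at most $C(\log T)^\kappa$ integer points of height at most $T$.

Each remaining $k$ gives such a point, namely $x=\lfloor k\omega/2\pi\rfloor$. The values of $k$ giving a fixed $x$ form a finite set, because a nonzero equation of $W$ restricts to a nonzero entire function of $k$. These finite sets are fibres of one definable family, with parameters $x$, $\omega$ and the coefficients of the equations. By o-minimality their sizes are bounded. ∎

**Proof of Theorem C.** Choose rationally independent $\omega_1,\dots,\omega_\nu$ whose integer span contains the lengths of both reduced graphs. In part 2, take the $E$ common lengths.

Write the reduced lengths of $\Gamma$ as $\mu_e\cdot\omega$, with linearly independent $\mu_e\in\mathbb Z^\nu$. Let $P$ be the polynomial of the reduced graph, and put $Q(w)=P((w^{\mu_e})_e)\in K[w^{\pm1}]$. Then $F=Q(e^{-\tau\omega})$. Define $\tilde Q$ likewise.

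The Laurent polynomial $Q$ is irreducible. To see this, complete the $\mu_e$ to a basis $(\mu_i)$ of $\mathbb Q^\nu$. Choose $j$ so that the lattice spanned by the $\mu_i/j$ contains $\mathbb Z^\nu$. In the Laurent ring of this larger lattice, $Q$ is irreducible by Lemma 3. In both rings the units are the monomials, so $Q$ is irreducible in the smaller ring too. The same holds for $\tilde Q$.

If $Q$ and $\tilde Q$ are associates, then $\tilde F=c(\tau)e^{-\tau x}F$. Both functions have least exponent $0$ with coefficient $1$, so $F=\tilde F$. By Proposition 2 the pair is isomorphic, dual or Darboux.

Otherwise, multiply $Q$ and $\tilde Q$ by elements of $K$ to obtain primitive elements of $\mathbb C[\tau][w^{\pm1}]$. The multipliers are polynomials, since $Q$ and $\tilde Q$ have constant term $1$. By Gauss's lemma the results are coprime. After substituting $\tau=-ik$, their common zero set $W$ has dimension at most $\nu-1$. By Lemma 1, each common positive eigenvalue $k^2$ gives a point $(k,e^{ik\omega})\in W$.

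The space $\bigoplus_eH_0^1(e)$ has codimension at most $2E$ in the form domain of $A$, and on it the form is the Dirichlet form. By min–max, $A$ has at most $2E$ nonpositive eigenvalues, and its $n$-th eigenvalue is at most $\pi^2(n+E)^2/L^2$. Every multiplicity is at most $2E$. Lemma 4 now gives part 1.

In part 2 we have $\nu=E$ and $|\omega|\le L$. The equations of $W$ have degree at most two in each $w_i$. They have degree at most $E+1$ in $k$, because $P$ is affine in each $b_{h_v}$. So $C$ and $\kappa$ depend only on $E$.

Choose $n_0>2E$ with $n_0>C(\log n_0)^\kappa$. If the first $n_0$ eigenvalues agree, then $F=\tilde F$, so the positive spectra agree by Lemma 1. The nonpositive eigenvalues are among the first $n_0$, so they agree as well. ∎

## 5. Arbitrary lengths

**Proof of Theorem D.** We do not reduce the graphs here. For a connected graph with vertex set $\{1,\dots,N\}$, $E$ edges and only δ vertices, write
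$$P(z)\prod_v(\tau+h_v)=\sum_{j,\mu}c_{j,\mu}(h)\,\tau^jz^\mu,\qquad c_{j,\mu}\in\mathbb Q[h].$$
There are finitely many such combinatorial graphs. Let $\mathcal C$ be the finite set of all differences between a sum of some of the $c_{j,\mu}$ for one graph and such a sum for a second, possibly equal, graph. Let $\Phi$ be the product of the nonzero members of $\mathcal C$.

Suppose that $\Phi(h)\ne0$ and that $\tilde A$ is isospectral to $A$. Since $R=\tilde R$ and both graphs have $N$ vertices, we get $\tilde E=E$ and, after relabelling, $\tilde h=h$.

Compare the coefficients of each $\tau^je^{-\tau x}$ in the identity $F\prod(\tau+h_v)=\tilde F\prod(\tau+h_v)$. The identity says exactly that certain members of $\mathcal C$, selected by the two metric graphs alone, vanish at $h$. Since $\Phi(h)\ne0$, they are zero polynomials. So the identity holds for *all* $h\in\mathbb R^N$.

Let $U:\mathbb C^N\to\mathbb C^{2E}$ map the $v$-th basis vector to the positive constant unit vector on the edge ends at $v$. Then $S=-I+U\operatorname{diag}\big(2\tau/(\tau+h_v)\big)U^{\mathsf T}$. Sylvester's determinant identity gives
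$$F\prod_v(\tau+h_v)=\prod_e(1-e^{-2\tau\ell_e})\,\det\big(\operatorname{diag}h+H(\tau)\big),\qquad H=\tau U^{\mathsf T}(I-Z)(I+Z)^{-1}U.$$
Explicitly, for $u\ne v$,
$$H_{uv}=\frac{-\tau}{\sqrt{d_ud_v}}\sum_{e=uv}\frac1{\sinh\tau\ell_e},\qquad H_{vv}=\frac{\tau}{d_v}\Big(\sum_{\text{non-loops at }v}\coth\tau\ell_e+2\sum_{\text{loops at }v}\tanh\frac{\tau\ell_e}2\Big).$$

Comparing coefficients in $h$ shows that $H$ and $\tilde H$ have the same principal minors. In particular $H_{vv}=\tilde H_{vv}$ and $H_{uv}^2=\tilde H_{uv}^2$. The off-diagonal entries are nonpositive for $\tau>0$, so $H=\tilde H$.

The limit $H(0)$ is a normalised weighted Laplacian of a connected graph, with kernel spanned by $(\sqrt{d_v})_v$. Hence the two degree vectors are proportional. Both sum to $2E$, so they are equal.

The functions $1/\sinh\tau\ell$, $\ell>0$, have distinct decay rates and are therefore linearly independent. So $H_{uv}$ determines the lengths of the edges joining $u$ and $v$, with multiplicity. The degree $d_v$ then determines the number of loops at $v$. Their lengths are determined by $H_{vv}$, since the functions $1-\tanh(\tau\ell/2)$ are also independent. The two metric graphs and their couplings therefore coincide. ∎

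Theorem D does not extend to mixed types. Join a δ vertex $u$ to a δ′ vertex $v$ by $d\ge2$ edges of equal length. The operator splits into an interval with endpoint parameters $h_u,h_v$ and $d-1$ Dirichlet–Neumann intervals. Exchanging any two finite nonzero values $h_u,h_v$ therefore preserves the spectrum.
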